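\documentclass[12pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=1.0in,right=1.0in,bottom=1.0in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{coroll}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\NF}{\mathsf{NF}}
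\newcommand{\delbar}{\overline{\partial}}
\newcommand{\ol}{\overline}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\rk}{rk}

\makeatletter
\def\l@subsection{\@tocline{2}{0pt}{2.5pc}{5pc}{}}
\makeatother

\title[The S-fundamental group and the homotopy type]{The S-fundamental group and the homotopy type of a compact K\"ahler manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $X$ and $Y$ be homotopy equivalent compact K\"ahler manifolds. We prove that their S-fundamental group schemes, the Tannaka duals of their categories of numerically flat bundles, differ only by complex conjugation of one direct factor of the pro-unipotent radical. The conjugation is needed already for diffeomorphic projective threefolds, but not for symplectomorphic or deformation equivalent manifolds. We also show that the real cohomology ring determines the Hodge numbers of the fundamental group and of the subring generated by $H^1$.
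\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}
On a smooth complex projective variety, polystable vector bundles with vanishing Chern classes correspond to unitary representations of the fundamental group \cite{NS65,Don87,UY86}, so they form a category which depends only on the topology. Simpson proved that the much larger category of semistable Higgs bundles with vanishing Chern classes is also topological \cite{Sim92}, and that so are the singularities of its moduli spaces \cite{Sim94}. Between the two lies the category of semistable vector bundles with vanishing Chern classes. Its extensions are classified by Dolbeault groups $H^{0,1}$ with unitary coefficients, and these depend on the complex structure. We determine to what extent this category is an invariant of the homotopy type. The problem is a non-abelian form of Hirzebruch's question whether Hodge numbers are topological invariants \cite[Problem 31]{Hir54}.

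Let $X$ be a connected compact K\"ahler manifold with a base point $x$, and put $\pi=\pi_1(X,x)$. Write $\NF(X)$ for the category of numerically flat bundles, i.e., holomorphic vector bundles $E$ such that $E$ and $E^\vee$ are nef. These are the iterated extensions of Hermitian flat bundles \cite[Theorem 1.18]{DPS94}, and for projective $X$ they are the semistable bundles with vanishing rational Chern classes \cite{Sim92}. The Tannaka dual of $\NF(X)$ is the S-fundamental group scheme $\pi^S(X,x)$ of \cite{BPS06,Lan11}. It is an extension of $K$, the Tannaka dual of the finite-dimensional unitary representations of $\pi$, by a pro-unipotent group. Since $K$ is defined over $\RR$, an action of $K$ on a complex group scheme $U$ induces an action on the complex conjugate $\ol U$. Our main result compares the pro-unipotent parts:

\begin{theorem}
\label{thm:main}
Let $f\colon X\to Y$ be a homotopy equivalence of connected compact K\"ahler manifolds, and use it to identify the fundamental groups. There are pro-unipotent groups $U_1,U_2$ with actions of $K$, and isomorphisms
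\[
\pi^S(X,x)\simeq (U_1\times U_2)\rtimes K,\qquad \pi^S(Y,f(x))\simeq (U_1\times \ol{U}_2)\rtimes K
\]
compatible with the projections to $K$. If $X$ and $Y$ are surfaces and $f$ preserves the orientation, then one of $U_1,U_2$ can be taken to be trivial.
\end{theorem}

The statement cannot be improved by dropping either factor. In Example~\ref{ex:threefolds} we give two projective threefolds, diffeomorphic as oriented manifolds, whose S-fundamental groups are neither isomorphic nor complex conjugate. On the other hand, remembering a K\"ahler class removes the conjugation, and then the fundamental group is enough. For a K\"ahler class $\omega$ on $X$ and $n=\dim X$, let $c_\omega\in H_2(\pi,\RR)$ be the image of $\omega^{n-1}\cap[X]$.

\begin{theorem}
\label{thm:polarized}
Let $X,Y$ be connected compact K\"ahler manifolds, and assume one of the following.
\begin{enumerate}
\item There is an isomorphism $\pi_1(X)\simeq\pi_1(Y)$ taking $c_{\omega_X}$ to $c_{\omega_Y}$ for some K\"ahler classes $\omega_X,\omega_Y$. This holds, for instance, if $X$ and $Y$ are symplectomorphic.
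\item $X$ and $Y$ are fibers of a smooth proper family of K\"ahler manifolds over a connected complex manifold.
\end{enumerate}
Then there is a $\CC$-linear exact tensor equivalence $\Phi\colon\NF(X)\to\NF(Y)$ which preserves the monodromy of Hermitian flat bundles. For every $E\in \NF(X)$, the Kuranishi spaces of $E$ and $\Phi(E)$ are isomorphic.
\end{theorem}

The method also applies to Hirzebruch's question itself. Let $\cC(X)\subset H^\bullet(X,\CC)$ be the subalgebra generated by $H^1$, and let $\fg(X)$ be the complex graded Lie algebra of the lower central series of $\pi$. Both are bigraded by Hodge type. The dimensions of the pieces $\fg^{-p,-q}(X)$ are the Hodge numbers of the mixed Hodge structure on the fundamental group \cite{Mor78}.

\begin{theorem}
\label{thm:hodge}
Let $X,Y$ be connected compact K\"ahler manifolds with $H^\bullet(X,\RR)\simeq H^\bullet(Y,\RR)$ as graded algebras. Then for all $p,q$,
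\[
\dim\cC^{p,q}(X)=\dim\cC^{p,q}(Y),\qquad \dim\fg^{-p,-q}(X)=\dim\fg^{-p,-q}(Y).
\]
In particular, the rank of $\ext^pH^0(X,\Omega^1_X)\to H^0(X,\Omega_X^p)$ is a homotopy invariant.
\end{theorem}

\subsection{Earlier work}
The description of $\NF(X)$ for a fixed complex structure is known. Simpson's formality theorem \cite[Section 3]{Sim92} expresses iterated extensions in terms of cup products, and shows that numerically flat bundles carry flat connections. Nadel \cite{Nad88} and Goldman and Millson \cite{GM88,GM90} proved that the Kuranishi space of a Hermitian flat bundle is the quadratic cone defined by the cup product on $H^{0,1}$. Section~\ref{sec:model} is a restatement of these ideas in the form that we need. Cao \cite[Section 4]{Cao12} used the flat connections to deform numerically flat bundles along with the complex structure of a torus. We are not aware of an earlier general comparison of the categories $\NF(X)$ for different complex structures.

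For the Hodge numbers of the whole cohomology, Hirzebruch's question has a negative answer. Kotschick and Schreieder \cite{KS13} showed that a rational linear combination of Hodge numbers is an oriented diffeomorphism invariant only if it is a combination of the Betti numbers and the signature. In the positive direction, Catanese \cite{Cat91} proved that the cohomology ring determines the Albanese dimension, which is the largest $p$ with $\cC^{p,0}(X)\neq0$. We use his idea of detecting the pointwise rank of a space of holomorphic one-forms by a nonzero product in cohomology. Voisin \cite{Voi08} studied Hodge structures on abstract cohomology algebras, and proved that a tensor decomposition with one factor trivial in degree one is compatible with every polarized Hodge structure. Our argument runs in the other direction, from a pair of Hodge structures to a tensor decomposition. The partial conjugation in Theorem~\ref{thm:main} is analogous to the one in the strong rigidity theorem for quotients of the bidisc \cite{JY85}.

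\subsection{A sketch of the proof}
We collect the cohomology of all unitary local systems into one algebra $\cH(X)$. It depends only on the homotopy type, and the complex structure gives it a Hodge decomposition. A numerically flat bundle is a deformation of its semisimplification by a nilpotent antiholomorphic one-form $\eta$ with $\eta\wedge\eta=0$. Hence $\pi^S(X,x)$ is determined by $\cH^{0,1}(X)$ and the kernel of the wedge product on it (Proposition~\ref{prop:model}).

A homotopy equivalence puts a second Hodge decomposition on $\cH(X)$. We view the two decompositions as circles in the automorphism group of the algebra, and conjugate one of them until they commute (Lemma~\ref{lem:align}). This gives a splitting
\[
\cH^{1,0}(X)=P\oplus N,
\]
where the classes in $P$ are holomorphic on $Y$ and those in $N$ are antiholomorphic on $Y$. The difficulty is that a relation $\sum a_j\wedge b_j=0$ with $a_j\in P$ and $b_j\in N$ would have type $(2,0)$ on $X$ but type $(1,1)$ on $Y$. It would then affect $\NF(X)$ and have no counterpart in $\NF(Y)$.

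We exclude such relations by positivity. Subspaces of $P$ and $N$ give semipositive classes $\alpha$ and $\beta$ on $X$, while on $Y$ the semipositive classes are $\alpha$ and $-\beta$. If the two spaces of forms were not pointwise independent, two consecutive nonzero monomials in $\alpha,\beta$ of the highest degree would be proportional, by the Hodge--Riemann relations for nef classes. The constant of proportionality would be positive on $X$ and negative on $Y$ (Theorem~\ref{thm:rank}). So forms in $P$ and in $N$ depend locally on separate sets of variables, and Theorem~\ref{thm:main} follows. With constant coefficients, the Albanese map turns this local separation into a K\"unneth formula in all degrees (Proposition~\ref{prop:kunneth}), which gives Theorem~\ref{thm:hodge}. Theorem~\ref{thm:polarized} is easier: there the K\"ahler class makes the two Hodge decompositions transverse, and a projection identifies the data.

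\begin{remark}
Theorem~\ref{thm:rank} uses products in every degree up to the top one. We do not know whether Theorem~\ref{thm:main} remains true if one only assumes that the fundamental groups are isomorphic.
\end{remark}

\section{Preliminaries on Hodge theory}
\label{sec:background}
All K\"ahler manifolds called $X$ or $Y$ are compact, connected and of positive dimension. We write $n=\dim X$, and $\tX$ for the universal cover.

\subsection{Unitary modules and forms on the universal cover}
\begin{definition}
A complex $\pi$-module is \emph{unitary} if it is a sum of finite-dimensional submodules which admit invariant inner products.
\end{definition}
Unitary modules are semisimple, and they are the same as rational $K$-modules. They are stable under tensor products and under $V\mapsto\ol V$, and the latter operation defines the real structure of $K$.

\begin{definition}
Let $\cA(X)$ be the largest unitary submodule of the space of smooth complex differential forms on $\tX$. Let $\cH(X)$ be its cohomology with respect to $d$.
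\end{definition}
The space $\cA(X)$ is stable under wedge products, complex conjugation, $d$, and the decomposition into types. If $V$ is a finite-dimensional unitary module, then $(\cA(X)\otimes V)^\pi$ is the space of forms on $X$ with values in the associated flat bundle. Therefore
\[
\cH(X)=\bigoplus_{V\text{ irreducible}}H^\bullet(X,V)\otimes V^\vee ,
\]
and Hodge theory for unitary local systems gives the following.
\begin{itemize}
\item[(H1)] $\cH(X)$ is a graded-commutative algebra with a complex conjugation and an action of $\pi$. Its isotypic components are finite-dimensional, and $\cH(X)^\pi=H^\bullet(X,\CC)$. It has a multiplicative $\pi$-stable decomposition $\bigoplus\cH^{p,q}(X)$ with $\ol{\cH^{p,q}(X)}=\cH^{q,p}(X)$.
\item[(H2)] The holomorphic $p$-forms in $\cA(X)$ are closed, and they map isomorphically to $\cH^{p,0}(X)$. We identify $\cH^{p,0}(X)$ with this space of forms, and $\cH^{0,p}(X)$ with its conjugate. The inclusion $\cH^{0,\bullet}(X)\subset(\cA^{0,\bullet}(X),\delbar)$ is then a quasi-isomorphism of algebras.
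\end{itemize}
A homotopy equivalence $f\colon X\to Y$ induces an isomorphism on cohomology with coefficients in every local system. It therefore induces an isomorphism of graded algebras $f^*\colon\cH(Y)\to\cH(X)$ which commutes with $\pi$ and with conjugation.

\subsection{Products of nef classes}
We need the following case of the descent lemma of Cattani, Kaplan and Schmid.

\begin{theorem}[{\cite[Lemma 1.16]{CKS87}, \cite[Theorem 3.2]{Cat08}}]
\label{thm:descent}
Let $\omega$ be a K\"ahler class on $X$, and let $\gamma$ be a product of $m\le n-2$ nef classes in $H^{1,1}(X,\RR)$. If $\xi\in H^{1,1}(X,\RR)$ satisfies
\[
\int_X\gamma\,\xi\,\omega^{n-m-1}=\int_X\gamma\,\xi^2\,\omega^{n-m-2}=0,
\]
then $\gamma\xi=0$ in $H^{2m+2}(X,\RR)$.
\end{theorem}

\begin{remark}
The cited statement concerns a Hodge--Lefschetz module $W$ of weight $k$, polarized by $\omega$, and an operator $T$ such that $T+\lambda\omega$ has the Lefschetz property for all $\lambda>0$. It says that $TW$ is a Hodge--Lefschetz module of weight $k-1$, again polarized by $\omega$. The sum of a nef class and a K\"ahler class is K\"ahler, so by induction $\gamma H^\bullet(X,\RR)$ is such a module of weight $n-m$, polarized by every K\"ahler class. Theorem~\ref{thm:descent} is the Hodge--Riemann relation for its primitive element $\gamma\xi$.
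\end{remark}

\begin{coroll}
\label{cor:proportional}
Let $\alpha,\beta$ be nef classes, and let $\gamma$ be a product of $m\le n-1$ nef classes. If $\gamma\alpha^2=\gamma\alpha\beta=\gamma\beta^2=0$, then $\gamma\alpha$ and $\gamma\beta$ are linearly dependent over $\RR$.
\end{coroll}
\begin{proof}
For $m=n-1$ both classes lie in the line $H^{2n}(X,\RR)$. Otherwise choose real numbers $(s,t)\neq(0,0)$ such that $\xi=s\alpha+t\beta$ has $\int_X\gamma\xi\omega^{n-m-1}=0$. Since $\gamma\xi^2=0$, Theorem~\ref{thm:descent} gives $\gamma\xi=0$.
\end{proof}

\subsection{Circles in pro-Lie groups}
\begin{lemma}
\label{lem:circles}
Let $\cG$ be a closed subgroup of a product of Lie groups, with identity component $\cG^0$, and let $h,h'\colon S^1\to\cG$ be continuous homomorphisms. There is $g\in\cG^0$ such that the images of $h$ and $gh'g^{-1}$ commute.
\end{lemma}
\begin{proof}
Both images lie in $\cG^0$, which is a connected pro-Lie group. Such a group has a compact connected subgroup $C$ which contains a conjugate of every compact subgroup \cite[Theorem 12.77]{HM07}. In a compact connected group, the maximal connected abelian subgroups are all conjugate \cite[Theorem 9.32]{HM06}. So both images can be conjugated by elements of $\cG^0$ into the same abelian subgroup of $C$.
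\end{proof}

\section{Construction of the S-fundamental group from quadratic data}
\label{sec:model}

\subsection{Quadratic data and pro-unipotent groups}
\begin{definition}
A \emph{quadratic datum} is a pair $(M,R)$, where $M$ is a unitary $\pi$-module and $R\subset\ext^2M$ is a submodule. Let $U(M,R)$ be the pro-unipotent group whose Lie algebra is the free pro-nilpotent Lie algebra on the pro-finite-dimensional space $M^\vee$, modulo the closed ideal generated by $R^\perp\subset(\ext^2M)^\vee$.
\end{definition}
The group $U(M,R)$ is the inverse limit of the groups $U(M',R\cap\ext^2M')$ over the finite-dimensional submodules $M'\subset M$, so $K$ acts on it. A representation of $U(M,R)\rtimes K$ is the same as a pair $(V,\eta)$, where $V$ is a finite-dimensional unitary module and $\eta\in(M\otimes\End V)^\pi$ satisfies two conditions:
\begin{enumerate}
\item $\eta\wedge\eta\in\ext^2M\otimes\End V$ lies in $R\otimes\End V$;
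\item all sufficiently long products of the coefficients $\eta(\mu)\in\End V$, for $\mu\in M^\vee$, vanish.
\end{enumerate}
Morphisms are $\pi$-linear maps which commute with $\eta$, and the tensor product is given by $\eta\otimes1+1\otimes\eta'$. The common kernel $V_i$ of all products of $i$ coefficients is a submodule, so (2) says that $V$ has a finite filtration by submodules with $\eta(V_i)\subset M\otimes V_{i-1}$.

\begin{lemma}
\label{lem:product}
There are $K$-equivariant isomorphisms
\[
U(M_1\oplus M_2,R_1\oplus R_2)\simeq U(M_1,R_1)\times U(M_2,R_2),\qquad U(\ol M,\ol R)\simeq\ol{U(M,R)}.
\]
\end{lemma}
\begin{proof}
The annihilator of $R_1\oplus R_2$ is $R_1^\perp\oplus(M_1\otimes M_2)^\vee\oplus R_2^\perp$, and the middle summand says that the two sets of generators commute. The second isomorphism holds because the construction commutes with automorphisms of the field $\CC$.
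\end{proof}

\subsection{Numerically flat bundles and their deformations}
The quadratic datum of $X$ is
\[
M_X=\cH^{0,1}(X),\qquad R_X=\ker\big(\ext^2M_X\to\cH^{0,2}(X)\big),
\]
and we put $U_X=U(M_X,R_X)$. Let $(V,\eta)$ be a representation of $U_X\rtimes K$. By (H2), $\eta$ is a closed $(0,1)$-form on $X$ with values in the flat bundle $\End V$, and $\eta\wedge\eta=0$ as a form. Hence $\delbar+\eta$ is a holomorphic structure on the flat bundle associated to $V$. We call the resulting holomorphic bundle $E(V,\eta)$. The filtration $V_\bullet$ has Hermitian flat quotients, so $E(V,\eta)$ is numerically flat.

\begin{lemma}
\label{lem:qis}
The inclusion
\[
\big((\cH^{0,\bullet}(X)\otimes V)^\pi,\ \eta\big)\subset\big((\cA^{0,\bullet}(X)\otimes V)^\pi,\ \delbar+\eta\big)
\]
into the Dolbeault complex of $E(V,\eta)$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
Filter both sides by $V_\bullet$. On the graded pieces $\eta$ acts by zero, so (H2) applies.
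\end{proof}

\begin{prop}[cf.\ {\cite[Section 3]{Sim92}}]
\label{prop:model}
The functor $(V,\eta)\mapsto E(V,\eta)$ is an exact tensor equivalence from the representations of $U_X\rtimes K$ to $\NF(X)$. Thus $\pi^S(X,x)\simeq U_X\rtimes K$, compatibly with the projections to $K$.
\end{prop}
\begin{proof}
The functor is exact and commutes with tensor products, duals and the fiber at $x$. Lemma~\ref{lem:qis} in degree zero, applied to $V^\vee\otimes V'$, shows that it is fully faithful.

Let $E$ be numerically flat, and split smoothly a filtration of $E$ with Hermitian flat quotients. This identifies $E$ with a graded unitary flat bundle $V$, equipped with the operator $\delbar+\eta_1+\eta_2+\cdots$, where $\eta_k$ lowers the grading by $k$. Suppose that $\eta_1,\dots,\eta_{k-1}$ lie in $(M_X\otimes\End V)^\pi$. Integrability gives
\[
\delbar\eta_k=-\sum_{i+j=k}\eta_i\wedge\eta_j .
\]
The right side lies in $(\cH^{0,2}(X)\otimes\End V)^\pi$ and is $\delbar$-exact, so it vanishes by (H2). Again by (H2), $\eta_k=\eta_k'+\delbar u$, where $\eta_k'\in(M_X\otimes\End V)^\pi$, and both $\eta'_k$ and $u$ lower the grading by $k$. Conjugating the operator by $1+u$ replaces $\eta_k$ by $\eta_k'$ and does not change the earlier terms. After finitely many steps $\eta=\sum\eta_k$ lies in $(M_X\otimes\End V)^\pi$. Then $\eta\wedge\eta=-\delbar\eta=0$, and $E\simeq E(V,\eta)$.
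\end{proof}

\begin{prop}
\label{prop:kuranishi}
Identify $\pi_1(X)$ with $\pi_1(Y)$. An isomorphism $(M_X,R_X)\simeq(M_Y,R_Y)$ induces an equivalence $\Phi$ with all the properties in Theorem~\ref{thm:polarized}.
\end{prop}
\begin{proof}
Proposition~\ref{prop:model} gives a tensor equivalence $\Phi$, which takes $E(V,0)$ to $E(V,0)$. Let $E=E(V,\eta)$. By Lemma~\ref{lem:qis} for $\End V$, the Dolbeault differential graded Lie algebra of $\End E$ is quasi-isomorphic to its subalgebra $(\cH^{0,\bullet}(X)\otimes\End V)^\pi$, with differential $[\eta,-]$. Quasi-isomorphic differential graded Lie algebras have isomorphic deformation functors \cite[Theorem 2.4]{GM88}. So the deformations of $E$ over an artinian local $\CC$-algebra $(A,\mathfrak m)$ are classified by
\[
\big\{\tilde\eta\in\eta+(M_X\otimes\End V)^\pi\otimes\mathfrak m\ :\ \tilde\eta\wedge\tilde\eta\in R_X\otimes\End V\otimes A\big\}
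\]
modulo conjugation by $\exp((\End V)^\pi\otimes\mathfrak m)$. This description involves only the quadratic datum. Hence the Kuranishi spaces of $E$ and $\Phi(E)$ are formally isomorphic, and so they are isomorphic as analytic germs \cite{Art68}.
\end{proof}

\section{Comparison of two Hodge structures on one algebra}
\label{sec:comparison}

\subsection{Commuting Hodge decompositions}
We treat two cases together. In the \emph{twisted case}, the fundamental groups of $X$ and $Y$ are identified, and $H(X)$ stands for $\cH(X)$. In the \emph{untwisted case}, $H(X)$ stands for $H^\bullet(X,\CC)=\cH(X)^\pi$, all group actions on cohomology are trivial, and no relation between the fundamental groups is assumed. In both cases the elements of $H^{1,0}(X)$ are closed holomorphic one-forms on $\tX$. The Hodge decomposition is recorded by the action $h_X$ of $S^1$ on $H(X)$ in which $z$ acts on $H^{p,q}(X)$ by $z^{p-q}$.

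\begin{definition}
A \emph{comparison} is an isomorphism of graded algebras $\varphi\colon H(Y)\to H(X)$ which commutes with the group actions and with complex conjugation. It is \emph{aligned} if $h_X$ commutes with $\varphi h_Y\varphi^{-1}$.
\end{definition}
A comparison restricts to an isomorphism $H^\bullet(Y,\RR)\simeq H^\bullet(X,\RR)$. In particular $\dim Y=n$.

\begin{lemma}
\label{lem:align}
If there is a comparison $\varphi_0$, then there is an aligned comparison $\varphi$ which is a positive multiple of $\varphi_0$ on $H^{2n}(Y,\RR)$.
\end{lemma}
\begin{proof}
Let $\cG$ be the group of comparisons from $H(X)$ to itself. It is a subgroup of $\prod_V\mathrm{GL}(H_V)$, where $H_V$ runs over the isotypic components of $H(X)$, which are finite-dimensional. The product of two elements lies in a finite sum of components, so every equation defining $\cG$ involves finitely many factors. Hence $\cG$ is closed. Apply Lemma~\ref{lem:circles} to $h_X$ and $\varphi_0h_Y\varphi_0^{-1}$, and put $\varphi=g\varphi_0$. As $g\in\cG^0$, it acts on the line $H^{2n}(X,\RR)$ by a positive number.
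\end{proof}

For the rest of this section fix an aligned comparison $\varphi$, and define submodules
\[
P=H^{1,0}(X)\cap\varphi H^{1,0}(Y),\qquad N=H^{1,0}(X)\cap\varphi H^{0,1}(Y).
\]
The circle $\varphi h_Y\varphi^{-1}$ preserves $H^{1,0}(X)$, and $P,N$ are its eigenspaces there, of weights $1$ and $-1$. With $P'=\varphi^{-1}P$ and $N'=\varphi^{-1}\ol N$ we get
\begin{equation}
\label{eq:PN}
H^{1,0}(X)=P\oplus N,\qquad H^{1,0}(Y)=P'\oplus N'.
\end{equation}
The situation is symmetric: $\varphi^{-1}$ is aligned, and $P',N'$ are the submodules attached to it.

\subsection{Additivity of ranks}
For a finite-dimensional space $A$ of holomorphic one-forms on $\tX$, let $A_z$ be its image in the cotangent space at $z\in\tX$. Put $\rk A=\max_z\dim A_z$. The maximum is attained on a dense open set.

\begin{theorem}
\label{thm:rank}
Let $A\subset P$ and $B\subset N$ be finite-dimensional submodules. Then
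\[
\rk(A+B)=\rk A+\rk B.
\]
\end{theorem}
\begin{proof}
\textit{The semipositive forms:} Choose bases $a_j$ of $A$ and $b_j$ of $B$ which are orthonormal for invariant inner products. Put $a_j'=\varphi^{-1}(a_j)\in P'$ and $b_j'=\varphi^{-1}(\ol b_j)\in N'$. The forms
\begin{equation}
\label{eq:forms}
\alpha=i\sum a_j\wedge\ol a_j,\quad \beta=i\sum b_j\wedge\ol b_j,\quad
\alpha'=i\sum a'_j\wedge\ol{a'_j},\quad \beta'=i\sum b'_j\wedge\ol{b'_j}
\end{equation}
are invariant under deck transformations, since these act on each of the four bases by unitary matrices. So $\alpha,\beta$ descend to closed semipositive $(1,1)$-forms on $X$, and $\alpha',\beta'$ to such forms on $Y$. As $\varphi$ is multiplicative and commutes with conjugation,
\begin{equation}
\label{eq:sign}
\varphi[\alpha']=[\alpha],\qquad\varphi[\beta']=-[\beta].
\end{equation}
For index sets $I,J$, let $a_I,b_J$ denote the corresponding wedge products. Then
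\begin{equation}
\label{eq:positive}
\alpha^k\wedge\beta^l=k!\,l!\sum_{|I|=k,\ |J|=l}i^{(k+l)^2}\,a_I\wedge b_J\wedge\ol{a_I\wedge b_J},
\end{equation}
and every summand is a positive form. If all the $a_I\wedge b_J$ vanish identically, then $\alpha^k\wedge\beta^l=0$. Otherwise $\int_X\alpha^k\wedge\beta^l\wedge\omega^{n-k-l}>0$ for a K\"ahler form $\omega$. The same holds for $\alpha',\beta'$ on $Y$.

\textit{Two proportional monomials:} Write $p=\rk A$, $q=\rk B$ and $d=\rk(A+B)$, and suppose that $d<p+q$. At a point $z$ where all three ranks are attained we have $A_z\cap B_z\neq0$. Choose a basis of $A_z$ whose first vector lies in $B_z$, and extend it to a basis of $A_z+B_z$ by $d-p$ vectors of $B_z$. We may count the first vector as a vector of $A_z$ or as a vector of $B_z$. By multilinearity, there is a nonzero $a_I\wedge b_J$ with $(|I|,|J|)=(p,d-p)$, and there is one with $(|I|,|J|)=(p-1,d-p+1)$.

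Put $\gamma=[\alpha]^{p-1}[\beta]^{d-p}$, a product of $d-1\le n-1$ nef classes. By \eqref{eq:positive}, both $\gamma[\alpha]$ and $\gamma[\beta]$ have positive integral against $\omega^{n-d}$. Any wedge product of $d+1$ forms in $A+B$ is zero, so $\gamma[\alpha]^2=\gamma[\alpha][\beta]=\gamma[\beta]^2=0$. Corollary~\ref{cor:proportional} now gives
\[
\gamma[\beta]=\lambda\,\gamma[\alpha]\neq0,\qquad\lambda>0 .
\]

\textit{The contradiction on $Y$:} Apply $\varphi^{-1}$ to this equation and use \eqref{eq:sign}. With $\gamma'=[\alpha']^{p-1}[\beta']^{d-p}$ we obtain
\[
\gamma'[\beta']+\lambda\,\gamma'[\alpha']=0,\qquad\gamma'[\alpha']\neq0 .
\]
Integrate against $\omega_Y^{n-d}$, for a K\"ahler form $\omega_Y$. By \eqref{eq:positive} on $Y$, the first term gives a nonnegative number and the second a positive one, which is impossible.
\end{proof}

\begin{coroll}
\label{cor:coordinates}
Let $A,B$ be as in Theorem~\ref{thm:rank}. There is a polydisc $\Delta\subset\tX$, with three groups of holomorphic coordinates $(z,w,t)$, on which every element of $A$ is a form in the variables $z$ alone and every element of $B$ is a form in the variables $w$ alone.
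\end{coroll}
\begin{proof}
By Theorem~\ref{thm:rank} there are $p=\rk A$ elements of $A$ and $q=\rk B$ elements of $B$ which together are linearly independent at some point. They are closed, so near this point they equal $dz_1,\dots,dz_p,dw_1,\dots,dw_q$ for part of a coordinate system. Since $A$ has rank $p$, every $a\in A$ has the form $\sum f_k\,dz_k$ there. As $da=0$, the $f_k$ depend only on $z$. The same argument applies to $B$.
\end{proof}

\begin{coroll}
\label{cor:injective}
The wedge products $P\otimes N\to H^{2,0}(X)$ and $P'\otimes N'\to H^{2,0}(Y)$ are injective.
\end{coroll}
\begin{proof}
By symmetry it is enough to treat the first map. An element of its kernel lies in $A\otimes B$ for some finite-dimensional submodules $A,B$. Write it as $\sum a_j\otimes b_j$ with the $a_j$ linearly independent. By (H2), $\sum a_j\wedge b_j=0$ as a form. On $\Delta$ write $b_j=\sum_l g_{jl}(w)\,dw_l$. Then $\sum_jg_{jl}(w)\,a_j=0$ for every $l$ and every fixed $w$. The $a_j$ remain linearly independent on $\Delta$ by the identity theorem, so all $g_{jl}$ vanish. Hence all $b_j$ vanish.
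\end{proof}

\subsection{A K\"unneth formula}
In this subsection we are in the untwisted case. Let $\cC_1$ and $\cC_2$ be the subalgebras of $H^\bullet(X,\CC)$ generated by $P\oplus\ol P$ and by $N\oplus\ol N$.

\begin{prop}
\label{prop:kunneth}
Multiplication $\cC_1\otimes\cC_2\to\cC(X)$ is an isomorphism.
\end{prop}
\begin{proof}
Surjectivity is clear. Write $\Alb X=(P^\vee\oplus N^\vee)/\Lambda$, let $Z\subset\Alb X$ be the image of the Albanese map, and let $(u_1,u_2)\colon\tX\to P^\vee\oplus N^\vee$ be a lift of that map. Define
\[
F\colon\tX\times\tX\to\Alb X,\qquad F(y_1,y_2)=(u_1(y_1),u_2(y_2))\bmod\Lambda .
\]
Apply Corollary~\ref{cor:coordinates} with $A=P$ and $B=N$. On $\Delta$ the map $u_1$ depends only on $z$ and $u_2$ only on $w$, so $F(\Delta\times\Delta)\subset Z$. Thus the closed analytic subset $F^{-1}(Z)$ has nonempty interior, and it is all of $\tX\times\tX$. Restricting to the diagonal shows that the image of $F$ is exactly $Z$.

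A deck transformation changes each of $u_1,u_2$ by a constant. Hence $F$ is equivariant for a homomorphism from $\pi\times\pi$ to the translations of $\Alb X$. These translations preserve the image of $F$, so they lie in the compact complex subgroup
\[
T=\{\tau\in\Alb X: Z+\tau=Z\}.
\]
The map $Z\to Z/T$ is a principal $T$-bundle. Pulling it back to a resolution of $Z/T$, we get a resolution $\widehat Z\to Z$ to which the action of $T$ lifts.

Now identify
\[
\ext^\bullet H^1(X,\CC)=\ext^\bullet(P\oplus\ol P)\otimes\ext^\bullet(N\oplus\ol N)
\]
with the space of translation invariant forms on $\Alb X$. For such a form $\xi$, the form $F^*\xi$ descends to $X\times X$. Its class in $H^\bullet(X,\CC)\otimes H^\bullet(X,\CC)$ is the image of $\xi$ in $\cC_1\otimes\cC_2$. So we must prove that if $\xi$ is exact on $X$, then $F^*\xi$ is exact on $X\times X$.

Choose a modification $X'\to X$, with $X'$ a compact K\"ahler manifold, such that the Albanese map lifts to a surjection $X'\to\widehat Z$. Pullback by a surjective holomorphic map from a compact K\"ahler manifold is injective on cohomology \cite[Lemma 7.28]{Voi02}. Hence $\xi=d\psi$ on $\widehat Z$. Since $\xi$ is $T$-invariant, we can average over $T$ and assume that $\psi$ is $T$-invariant too.

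Let $W\subset(\tX\times\tX)\times_Z\widehat Z$ be the closure of the part lying over the open subset of $Z$ above which $\widehat Z\to Z$ is an isomorphism. The group $\pi\times\pi$ acts on $W$, and the quotient is a modification of $X\times X$. Let $W'$ be a resolution of this quotient. By $T$-invariance, $\psi$ induces a form on $W'$, and its differential is the pullback of $F^*\xi$. The map $W'\to X\times X$ has degree one, so it is injective on cohomology. Therefore $F^*\xi$ is exact on $X\times X$.
\end{proof}

\section{Proofs of the main theorems}

\subsection{Homotopy equivalences}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:align} to $f^*\colon\cH(Y)\to\cH(X)$. We get an aligned comparison $\varphi$ and the decompositions \eqref{eq:PN}. For a submodule $L$ of $\cH^1(X)$ or $\cH^1(Y)$, let $R(L)\subset\ext^2L$ be the kernel of the product to $\cH^2$, and abbreviate $U(L)=U(L,R(L))$.

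The circle $\varphi h_Y\varphi^{-1}$ acts by algebra automorphisms, so it preserves $R(P\oplus N)$. It has weights $2,0,-2$ on the three summands of
\[
\ext^2(P\oplus N)=\ext^2P\ \oplus\ (P\otimes N)\ \oplus\ \ext^2N .
\]
Hence $R(P\oplus N)$ is the direct sum of its intersections with them. The middle intersection is zero by Corollary~\ref{cor:injective}. The same argument applies on $Y$, so
\[
R(P\oplus N)=R(P)\oplus R(N),\qquad R(P'\oplus N')=R(P')\oplus R(N').
\]
Taking complex conjugates and applying Lemma~\ref{lem:product}, we find
\[
U_X\simeq U(\ol P)\times U(\ol N),\qquad U_Y\simeq U(\ol{P'})\times U(\ol{N'}).
\]
Put $U_1=U(\ol P)$ and $U_2=U(\ol N)$. The algebra isomorphism $\varphi$ maps $\ol{P'}$ onto $\ol P$ and $\ol{N'}$ onto $N$. So $U(\ol{P'})\simeq U_1$ and $U(\ol{N'})\simeq U(N)\simeq\ol U_2$, equivariantly for $K$. Proposition~\ref{prop:model} gives the two isomorphisms of the theorem.

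Finally, let $n=2$, and suppose that $P$ and $N$ are both nonzero. Choose nonzero finite-dimensional submodules $A\subset P$ and $B\subset N$, and form $\alpha,\beta,\alpha',\beta'$ as in \eqref{eq:forms}. By Corollary~\ref{cor:injective} and \eqref{eq:positive}, both $\int_X\alpha\wedge\beta$ and $\int_Y\alpha'\wedge\beta'$ are positive. But $\varphi[\alpha'\wedge\beta']=-[\alpha\wedge\beta]$ by \eqref{eq:sign}, and $\varphi$ is a positive multiple of $f^*$ on $H^4(Y,\RR)$. So $f$ reverses the orientation. If $f$ preserves it, then $P$ or $N$ is zero, and $U_1$ or $U_2$ is trivial.
\end{proof}

\begin{example}
\label{ex:threefolds}
Let $\zeta=e^{2\pi i/3}$ and $C=\CC/\ZZ[\zeta]$. Let $X_\pm$ be the quotient of $C^3$ by the free action of $\ZZ/3$ generated by
\[
(z_1,z_2,z_3)\mapsto(\zeta z_1,\ \zeta^{\pm1}z_2,\ z_3+\tfrac13).
\]
These are smooth projective threefolds, and $(z_1,z_2,z_3)\mapsto(z_1,\ol z_2,\ol z_3)$ induces an orientation preserving diffeomorphism $X_+\to X_-$.

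The deck transformations of $\CC^3\to X_\pm$ are isometries, so every form in $\cA(X_\pm)$ is bounded. By Liouville's theorem, $\cH^{1,0}(X_\pm)$ is spanned by $dz_1,dz_2,dz_3$. Hence $R_{X_\pm}=0$ and $U_{X_\pm}\simeq\GG_a^3$. The group $\pi^S(X_\pm)$ acts on this pro-unipotent radical through $\ZZ/3$, and a generator has eigenvalues $\zeta,\zeta^{\pm1},1$. The action has trivial determinant for $X_-$ and not for $X_+$. This property depends only on the abstract group scheme, and it is preserved by complex conjugation. So $\pi^S(X_+)$ is isomorphic neither to $\pi^S(X_-)$ nor to its conjugate.
\end{example}

\subsection{K\"ahler classes and deformations}
Put $\cH(\pi)=\bigoplus_VH^\bullet(\pi,V)\otimes V^\vee$, where $V$ runs over the irreducible unitary modules. The classifying map of $X$ gives a homomorphism of algebras $\cH(\pi)\to\cH(X)$ which commutes with $\pi$ and with conjugation. It is bijective in degree one and injective in degree two. For a nonzero finite-dimensional submodule $A\subset\cH^1(\pi)$, with an invariant inner product and an orthonormal basis $a_j$, we have the class
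\[
\alpha_A=i\sum a_j\,\ol a_j\in H^2(\pi,\RR).
\]
Note that $\alpha_{\ol A}=-\alpha_A$.

\begin{definition}
A class $c\in H_2(\pi,\RR)$ is \emph{positive for $X$} if $\langle\alpha_A,c\rangle>0$ for every such $A$ contained in $\cH^{1,0}(X)$.
\end{definition}
For a K\"ahler form $\omega$ on $X$, the class $c_\omega$ is positive for $X$, because $\langle\alpha_A,c_\omega\rangle=\sum\int_Xi\,a_j\wedge\ol a_j\wedge\omega^{n-1}$.

\begin{prop}
\label{prop:positive}
Identify $\pi_1(X)$ and $\pi_1(Y)$ with $\pi$. If some class in $H_2(\pi,\RR)$ is positive for both $X$ and $Y$, then $(M_X,R_X)\simeq(M_Y,R_Y)$.
\end{prop}
\begin{proof}
We regard both Hodge decompositions as decompositions of $\cH^1(\pi)$. If a nonzero submodule $A$ of finite dimension were contained in $\cH^{1,0}(X)\cap\cH^{0,1}(Y)$, both $\alpha_A$ and $\alpha_{\ol A}$ would pair positively with the given class. So this intersection is zero, and so is its conjugate. It follows that the projection $s\colon M_X\to M_Y$ along $\cH^{1,0}(Y)$ is injective, and so is the projection $s'\colon M_Y\to M_X$ along $\cH^{1,0}(X)$.

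Let $\cR$ be the kernel of $\ext^2\cH^1(\pi)\to\cH^2(\pi)$. It is also the kernel of the product to $\cH^2(X)$ and of the product to $\cH^2(Y)$, so it is the sum of its Hodge components for either decomposition. If $r\in R_X\subset\cR$, then $(\ext^2s)(r)$ is the component of $r$ of type $(0,2)$ for $Y$, and hence lies in $R_Y$. Similarly $(\ext^2s')(R_Y)\subset R_X$.

For a finite set $\Sigma$ of irreducible modules, let $M_X^\Sigma$ and $M^\Sigma_Y$ be the sums of the corresponding isotypic components. They are finite-dimensional. The map $s$ induces injections
\[
M_X^\Sigma\to M_Y^\Sigma,\qquad R_X\cap\ext^2M_X^\Sigma\to R_Y\cap\ext^2M_Y^\Sigma,
\]
and $s'$ induces injections in the opposite direction. So all these maps are bijective. Taking the union over $\Sigma$ shows that $s$ is an isomorphism of quadratic data.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polarized}]
In case (1) the class $c_{\omega_X}=c_{\omega_Y}$ is positive for both manifolds, and we conclude by Propositions~\ref{prop:positive} and~\ref{prop:kuranishi}.

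In case (2), since the base is connected, it is enough to compare a fiber $X$ with all sufficiently close fibers. By Ehresmann's theorem, these are given by a continuous family of complex structures $J_t$ on the smooth manifold underlying $X$. Let $\omega$ be a K\"ahler form for $J_0$. Consider the condition that $i\,\theta\wedge\ol\theta\wedge\omega^{n-1}>0$ for all nonzero covectors $\theta$ of type $(1,0)$ for $J_t$. It holds at $t=0$, hence for small $t$ by compactness. So $c_\omega$ is positive for all nearby fibers, and the same two propositions apply.
\end{proof}

\subsection{Hodge numbers}
\begin{proof}[Proof of Theorem~\ref{thm:hodge}]
The given isomorphism is an untwisted comparison. By Lemma~\ref{lem:align} we may replace it by an aligned one $\varphi$, and then $\cC(X)=\cC_1\otimes\cC_2$ as bigraded algebras by Proposition~\ref{prop:kunneth}. The map $\varphi$ identifies $\cC(Y)$ with $\cC(X)$. By \eqref{eq:PN}, the bigrading coming from $Y$ agrees with that of $X$ on the generators of $\cC_1$, and has its two indices exchanged on the generators of $\cC_2$. So the same is true on all of $\cC_1$ and $\cC_2$. Since $\cC_2$ is stable under complex conjugation, $\dim\cC_2^{p,q}=\dim\cC_2^{q,p}$. Hence the two bigradings of $\cC_1\otimes\cC_2$ have the same Hodge numbers.

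Compact K\"ahler manifolds are formal \cite{DGMS75}. It follows that $\fg(X)$ is the free Lie algebra on $H_1(X,\CC)$ modulo the ideal generated by the annihilator of
\[
\ker\big(\ext^2H^1(X,\CC)\to H^2(X,\CC)\big),
\]
see \cite[Chapter 3]{ABCKT96}, and its bigrading is induced by that of $H_1(X,\CC)$. By Proposition~\ref{prop:kunneth}, this kernel is the direct sum of its intersections with $\ext^2(P\oplus\ol P)$ and $\ext^2(N\oplus\ol N)$. As in Lemma~\ref{lem:product}, we get a product decomposition $\fg(X)=\fg_1\times\fg_2$ into bigraded ideals stable under conjugation. The map $\varphi$ identifies $\fg(Y)$ with $\fg(X)$, preserving the bigrading on $\fg_1$ and exchanging the two indices on $\fg_2$. The Hodge numbers of $\fg_2$ are symmetric, so $\fg(X)$ and $\fg(Y)$ have the same Hodge numbers.
\end{proof}

\end{document}
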